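\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of Global Sinkhorn Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a row-stochastic $n\times n$ matrix has a doubly stochastic
scaling $B$ with logarithmic scaling radius $D$ and gap $g=1-s_2(B)^2>0$.
A recent theorem of K.~He states that the Sinkhorn--Knopp algorithm reaches
marginal $\ell_1$ error $\varepsilon$ within
$O((D+\log n+\log(1/\varepsilon))/g)$ iterations.
We prove this theorem in under a page, with smaller constants.
To a scaling vector $w$ we attach the matrix with entries $(w_i/w_j-1)_+$.
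On this matrix, a normalization step is dominated by a linear averaging.
At least half of the entries are zero, so the averaging shrinks the
Frobenius norm.

We also give a short, separate proof of He's two spectral certificates for
$D=O(\log n)$, in which one $2\times2$ determinant takes the place of the
theory of buffered vertex expansion.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{scaling} of a nonnegative matrix $A$ is a matrix
$\diag(x)A\diag(y)$ with positive vectors $x,y$. Finding a doubly stochastic
scaling is a basic task in statistics, numerical linear algebra and optimal
transport; Idel \cite{Ide16} surveys the subject. The Sinkhorn--Knopp (SK)
algorithm \cite{Sin64,SK67} starts from a row-stochastic matrix $A^{(0)}=A$,
divides every column by its sum, then divides every row by its sum, and
repeats. Each normalization is one iteration, so $t$ cycles produce
$A^{(2t)}$. The error of a matrix $P$ with row sums $r(P)$ and column sums
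$c(P)$ is
\[
 \operatorname{err}(P)=\|r(P)-\one\|_1+\|c(P)-\one\|_1 .
\]

For positive inputs, Franklin and Lorenz \cite{FL89} obtain a geometric rate
from Hilbert's projective metric. For fully indecomposable inputs, Knight
\cite{Kni08} shows that the asymptotic factor per cycle is $s_2(B)^2$, where
$B$ is the limit and $s_2$ is the second singular value. Qu, Galichon, Gao
and Ugander \cite{QGGU} prove a global linear rate in terms of algebraic
connectivity and the conditioning of the scaling. Gao, Qu, Ye and Udell
\cite{GQYU26} make the local rate nonasymptotic and bound the time needed
to reach the local regime.

He \cite{He26} shows that $s_2(B)$ controls the iteration from its first
step. The result involves the \emph{gap} and the \emph{scaling radius},
\[
 g=1-s_2(B)^2,\qquad
 D=\min\bigl\{\max(\|u\|_\infty,\|v\|_\infty):
 B=\diag(e^u)A\diag(e^{-v})\bigr\}.
\]
The minimum exists because the feasible pairs form a nonempty affine
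subspace. The same paper bounds $D$ under spectral conditions that allow
constant marginal imbalance, whereas the earlier bounds of Kwok, Lau and
Ramachandran \cite{KLR19} concern nearly balanced inputs. The proofs in
\cite{He26} are the only ones we know for these results, and our aim is to
simplify them.

\subsection{Main Results}

\subsubsection*{Global convergence}
Our principal contribution is a new proof of the following theorem.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{He26}}]\label{thm:main}
Let $n\ge2$, and let $A\in\R_{\ge0}^{n\times n}$ be a row-stochastic matrix
that has a doubly stochastic scaling $B$ with radius $D$ and gap $g>0$.
For all integers $t\ge0$ and all $i,j$,
\begin{equation}\label{eq:entrywise}
 \bigl|A^{(2t)}_{ij}-B_{ij}\bigr|
 \le n\,e^{2D}\Bigl(1-\frac g2\Bigr)^{t}B_{ij}.
\end{equation}
For $0<\varepsilon\le1$, we have $\operatorname{err}(A^{(2t)})\le\varepsilon$
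whenever
\begin{equation}\label{eq:threshold}
 t\ge\frac2g\Bigl(2D+\log\frac{n^2}{\varepsilon}\Bigr).
\end{equation}
Thus $O((D+\log n+\log(1/\varepsilon))/g)$ iterations suffice.
\end{theorem}

Under the same hypotheses, \cite[Theorem 1.1]{He26} gives error at most
$\varepsilon$ for
$t\ge\lceil\frac2g(8D+\log(16n^3/\varepsilon^2))\rceil$.
Every such $t$ satisfies \eqref{eq:threshold}, so Theorem~\ref{thm:main}
contains that result, including its constants.

\subsubsection*{Spectral certificates for the radius}
As a complement, we reprove He's two certificates with explicit constants.
They play no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[{cf.\ \cite[Theorems 1.4 and 1.5]{He26}}]\label{thm:cert}
Let $n\ge2$, and let $A\in\R_{\ge0}^{n\times n}$ be row-stochastic with
$c=c(A)>0$. Fix $0<\Delta\le1$ and put
\[
 K=\frac{\max_jc_j}{\min_jc_j},\qquad
 \sigma=s_2\bigl(A\diag(c)^{-1/2}\bigr),\qquad
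 \alpha=\frac{\Delta}{2+2\log K},\qquad
 T=\Bigl(\frac{2Kn}{\Delta}\Bigr)^{1/\alpha}.
\]
\begin{enumerate}
\item[(a)] If $B=\diag(x)A\diag(y)$ is a doubly stochastic scaling and
$\sqrt K\,\sigma s_2(B)\le1-\Delta$, then
$T^{-1}\le x_iy_j\le T$ for all $i,j$. Moreover, $D\le\frac12\log T$ and
$g>0$.
\item[(b)] If $\sqrt K\,\sigma\le1-\Delta$, then $A$ has a doubly
stochastic scaling, and \textup{(a)} applies to it.
\end{enumerate}
\end{theorem}

In both cases Theorem~\ref{thm:main} gives
$O_{K,\Delta}((\log n+\log(1/\varepsilon))/g)$ iterations. Since
$1-s_2(B)^4\le2g$, this recovers the iteration bound of
\cite[Theorem 1.5]{He26}. We do not revisit the lower bounds or the results
on dense matrices in that paper.

\subsection{Overview of the Techniques}

\subsubsection*{One-sided ratios}
When the iterates are written as scalings of $B$, each normalization has the
form $w\mapsto(Sw)^{-1}$ with $S\in\{B,B^\top\}$. The arithmetic--harmonic
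mean inequality bounds this map by a linear one, and one then looks for a
scale-invariant potential that contracts. We take this starting point from
\cite{He26}. The obstacle is that a spectral gap shrinks only the
nonconstant part of a vector and leaves its mean untouched.

He's potential is $\langle w^2\rangle\langle w^{-2}\rangle-1$, where
$\langle\cdot\rangle$ is the coordinate average. Its two factors are
estimated separately, and each estimate leaves a mean term. The two
estimates are multiplied, the cross terms are removed by a further
inequality, and the means are absorbed by proving
\[
 2\langle w\rangle^2\langle w^{-1}\rangle^2
 \le\langle w^2\rangle\langle w^{-2}\rangle+1.
\]
A rescaling argument then turns a small potential into a coordinatewise
bound.

We work instead with the single matrix
\[
 H(w)_{ij}=\Bigl(\frac{w_i}{w_j}-1\Bigr)_+ .
\]
Inverting $w$ merely transposes it, so one estimate is enough. Since
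$w_i>w_j$ and $w_j>w_i$ cannot both hold, at least half of its entries
vanish. Its mean therefore accounts for at most half of its squared norm,
and the gap acts on the rest. This count replaces the moment inequalities.
The rescaling argument also disappears, because the entries of $H(w)$ are
the ratios that we want to bound.

That averaging contracts a function of small support is a standard fact. It
underlies the hitting property of expander walks \cite{AKS87}; see also
\cite[Section 3]{HLW06}. The new step is the choice of $H(w)$, which makes
this fact applicable to SK.

\subsubsection*{A determinant for the certificates}
The reversible auxiliary matrix $P=B^\top A$ also comes from \cite{He26}.
There it is shown to satisfy a vertex expansion condition, and bounds on the
scaling factors are propagated through growing sets. We test $P$ directly
against the two vectors $y^{\alpha}$ and $y^{-\alpha}$. Jensen's inequality
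bounds the resulting $2\times2$ determinant from below, and the singular
values bound it from above.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:global} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:cert} proves
Theorem~\ref{thm:cert}.

\section{Preliminary}\label{sec:prelim}

Logarithms are natural, $a_+=\max(a,0)$, and $\|\cdot\|_F$ is the Frobenius
norm. Functions and products of vectors are taken entrywise, as are
inequalities between vectors or matrices. Singular values
$s_1\ge s_2\ge\cdots$ are listed with multiplicity.

If $S$ is row-stochastic and $\varphi$ is convex on an interval containing
the entries of $z$, Jensen's inequality reads
\begin{equation}\label{eq:jensen}
 \varphi(Sz)\le S\varphi(z).
\end{equation}
Taking $\varphi(a)=a^2$ and summing the coordinates gives
\begin{equation}\label{eq:l2}
 \|Sz\|_2^2\le\sum_jc_j(S)z_j^2 .
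\end{equation}
If $S$ is doubly stochastic, then \eqref{eq:l2} and
$S\one=S^\top\one=\one$ show that $s_1(S)=1$, and that $S$ has a singular
value decomposition $S=U\Sigma V^\top$ in which the first column of $V$ is
$\one/\sqrt n$.

\section{Global convergence of Sinkhorn--Knopp}\label{sec:global}

Recall that $H(w)_{ij}=(w_i/w_j-1)_+$ for a positive vector $w\in\R^n$.

\begin{lemma}\label{lem:contract}
Let $S$ be an $n\times n$ doubly stochastic matrix, and put
$g=1-s_2(S)^2$. For every $w>0$,
\[
 \bigl\|H\bigl((Sw)^{-1}\bigr)\bigr\|_F^2
 \le\Bigl(1-\frac g2\Bigr)\|H(w)\|_F^2 .
\]
\end{lemma}

\begin{proof}
Since $H((Sw)^{-1})=H(Sw)^\top$, it suffices to bound $\|H(Sw)\|_F$.
Write $H=H(w)$. By \eqref{eq:jensen} with $\varphi(a)=1/a$,
\[
 \frac{(Sw)_i}{(Sw)_j}-1
 \le(Sw)_i\,(Sw^{-1})_j-1
 =\sum_{k,l}S_{ik}S_{jl}\Bigl(\frac{w_k}{w_l}-1\Bigr)
 \le(SHS^\top)_{ij}.
\]
The right side is nonnegative, so $0\le H(Sw)\le SHS^\top$.

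Take $S=U\Sigma V^\top$ as in Section~\ref{sec:prelim} and set
$G=V^\top HV$, so that $\|G\|_F=\|H\|_F$. We have $s_k^2s_l^2\le1-g$ unless
$k=l=1$. Hence
\[
 \|H(Sw)\|_F^2\le\|SHS^\top\|_F^2
 =\sum_{k,l}s_k^2s_l^2G_{kl}^2
 \le(1-g)\|H\|_F^2+g\,G_{11}^2 .
\]
Finally, $H_{kl}\ne0$ only if $w_k>w_l$, which holds for at most $n^2/2$
pairs $(k,l)$. By Cauchy--Schwarz,
\[
 G_{11}^2=\Bigl(\frac1n\sum_{k,l}H_{kl}\Bigr)^2\le\frac12\|H\|_F^2 .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(u,v)$ attain $D$. Then $A=\diag(p_0)B\diag(q_0)$ with $p_0=e^{-u}$ and
$q_0=e^{v}$. In a matrix $\diag(p)B\diag(q)$, normalizing the columns
replaces $q$ by $(B^\top p)^{-1}$, and normalizing the rows replaces $p$ by
$(Bq)^{-1}$. Therefore $A^{(2t)}=\diag(p_t)B\diag(q_t)$ for positive vectors
satisfying
\[
 p_t=(Bq_t)^{-1},\qquad q_{t+1}=(B^\top p_t)^{-1}\qquad(t\ge0).
\]
The first identity holds at $t=0$ because $A$ is row-stochastic.

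The matrices $B$ and $B^\top$ both have gap $g$, and every entry of $H(q_0)$
is at most $e^{2D}$. Applying Lemma~\ref{lem:contract} $2t$ times and taking
square roots gives
\[
 \|H(q_t)\|_F\le\eta,\qquad\text{where }\eta=n\,e^{2D}(1-g/2)^t .
\]
In particular, the ratio of any two coordinates of $q_t$ is at most
$1+\eta$. Now
\[
 A^{(2t)}_{ij}=B_{ij}\,\frac{(q_t)_j}{(Bq_t)_i},
\]
and the denominator is an average of coordinates of $q_t$. The fraction thus
lies between $(1+\eta)^{-1}\ge1-\eta$ and $1+\eta$, which proves
\eqref{eq:entrywise}.

The rows of $A^{(2t)}$ sum to one, as do the columns of $B$. So
\[
 \operatorname{err}(A^{(2t)})
 \le\sum_{i,j}\bigl|A^{(2t)}_{ij}-B_{ij}\bigr|
 \le n\eta\le n^2e^{2D-gt/2},
\]
which is at most $\varepsilon$ under \eqref{eq:threshold}.
\end{proof}

\section{Spectral conditions for general matrices}\label{sec:cert}

This section proves Theorem~\ref{thm:cert} and uses two classical results.
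The first is Sinkhorn's theorem \cite{Sin64}: every square matrix with
positive entries has a doubly stochastic scaling. The second is Horn's
inequality \cite[Theorem 3.3.4]{HJ91}: the quantity $\pi(M)=s_1(M)s_2(M)$
satisfies
\[
 \pi(MN)\le\pi(M)\pi(N)
\]
for real matrices of compatible sizes with at least two rows and two
columns. For a $2\times2$ matrix, $\pi(M)=|\det M|$. For a matrix $F$ with
two columns $f$ and $h$,
$\pi(F)=\det(F^\top F)^{1/2}\le\|f\|_2\|h\|_2$.

\subsection{Proof of Theorem~\ref{thm:cert}(a)}

Write $Q=\diag(c)$ and $\|z\|_c=\|Q^{1/2}z\|_2$, and let
$c_{\min},c_{\max}$ be the extreme entries of $c$. Since $\sum_jc_j=n$, we
have $c_{\min}\ge1/K$.

The matrix $P=B^\top A$ is row-stochastic with column sums $c$, so
$P^*=Q^{-1}P^\top$ is also row-stochastic. The matrix
$P\diag(y)=\diag(y)A^\top\diag(x)A\diag(y)$ is symmetric, that is,
$P_{ij}y_j=P_{ji}y_i$. Summing this identity over $j$, and summing it over
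$i$ after division by $y_iy_j$, gives respectively
\[
 Py=cy,\qquad P^*y^{-1}=(cy)^{-1}.
\]
Put $f=y^\alpha$ and $h=y^{-\alpha}$. As $0<\alpha<1$, the functions
$a^{-\alpha}$ and $-a^{\alpha}$ are convex on $(0,\infty)$, and
\eqref{eq:jensen} yields
\[
 P^*f\ge c^\alpha f,\qquad Ph\ge c^{-\alpha}h,\qquad Pf\le c^\alpha f .
\]
These three inequalities and \eqref{eq:l2} give, in order,
\begin{align*}
 f^\top Pf&=f^\top QP^*f\ge c_{\min}^{\alpha}\|f\|_c^2,&
 h^\top Ph&\ge c_{\max}^{-\alpha}\|h\|_2^2,\\
 h^\top Pf&\le\textstyle\sum_ic_i^\alpha\le n,&
 f^\top Ph&\le\|f\|_2\|h\|_c .
\end{align*}
Let $F=[\,f\ \ h\,]$ and $L=\|f\|_c\|h\|_2$, so that
$\|f\|_2\|h\|_c\le\sqrt K\,L$. The four quantities just bounded are the
entries of $F^\top PF$ and are positive. Hence
\[
 \det(F^\top PF)\ge K^{-\alpha}L^2-n\sqrt K\,L .
\]
On the other hand,
$F^\top PF=F^\top\cdot B^\top\cdot AQ^{-1/2}\cdot Q^{1/2}F$, and
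$s_1(AQ^{-1/2})\le1$ by \eqref{eq:l2}. Horn's inequality gives
\[
 \det(F^\top PF)
 \le\|f\|_2\|h\|_2\cdot s_2(B)\cdot\sigma\cdot\|f\|_c\|h\|_c
 \le\sqrt K\,\sigma s_2(B)L^2\le(1-\Delta)L^2 .
\]
Since $K^{-\alpha}\ge1-\alpha\log K\ge1-\Delta/2$, the two bounds force
$L\le2n\sqrt K/\Delta$. Keeping only the largest coordinates of $f$ and $h$
shows that $L\ge K^{-1/2}(\max_jy_j/\min_jy_j)^\alpha$. Therefore
\begin{equation}\label{eq:ratio}
 \frac{\max_jy_j}{\min_jy_j}\le T .
\end{equation}

From $B\one=\one$ we get $1/x_i=(Ay)_i$, an average of coordinates of $y$.
Thus $T^{-1}\le x_iy_j\le T$. Replace $(x,y)$ by $(x/\lambda,\lambda y)$,
with $\lambda>0$ chosen so that $\max_jy_j\cdot\min_jy_j=1$. All coordinates
of $y$ and $x^{-1}$ then lie in $[T^{-1/2},T^{1/2}]$, so
$D\le\frac12\log T$.

Suppose finally that $g=0$. Then some nonconstant $z$ satisfies
$\|Bz\|_2=\|z\|_2$. Equality in \eqref{eq:l2} makes $z$ constant on the
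support of each row of $B$. So each row is supported either inside or
outside the nonempty proper subset $J=\{j:z_j=z_1\}$. Multiplying $y_j$ by
$\lambda$ for $j\in J$, and dividing $x_i$ by $\lambda$ for the rows
supported in $J$, leaves $B$ unchanged. For large $\lambda$ this contradicts
\eqref{eq:ratio}, which was proved for every pair $(x,y)$ representing $B$.
\qed

\subsection{Proof of Theorem~\ref{thm:cert}(b)}

For $0<\theta<1$, the matrix
$A_\theta=(1-\theta)A+\frac\theta n\one\one^\top$ is positive and
row-stochastic. By Sinkhorn's theorem it has a doubly stochastic scaling
$\diag(x_\theta)A_\theta\diag(y_\theta)$, and we may assume that the
smallest coordinate of $y_\theta$ is $1$. The parameters of $A_\theta$
satisfy $K_\theta\le K$, and $\sigma_\theta\to\sigma$ as $\theta\to0$. Thus
$\sqrt{K_\theta}\,\sigma_\theta\le1-\Delta/2$ for small $\theta$.

A doubly stochastic matrix has $s_2\le1$, so \eqref{eq:ratio} applies with
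$\Delta/2$ in place of $\Delta$ and bounds $y_\theta$ uniformly. Along some
sequence $\theta\to0$ we therefore have $y_\theta\to y\ge\one$ and
$x_\theta=(A_\theta y_\theta)^{-1}\to x=(Ay)^{-1}>0$. The limit
$B=\diag(x)A\diag(y)$ is doubly stochastic and satisfies the hypothesis of
(a), again because $s_2(B)\le1$.
\qed

\section*{AI methodology}
The arguments and the text of this note were produced by an AI language
model. No step depends on numerical computation.

\end{document}
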